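# Efficiency of Simple Auctions by Splitting Bundles of Bounded Superadditive Width

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the efficiency theorem of Chen, Teng and Zhang. It bounds the Price of Anarchy (PoA) of two simple auctions on $m$ items by $O(d\log m)$, for valuations that are maxima of functions of superadditive width at most $d$. We give a short, direct analysis based on one inequality for splitting a bundle in two. It uses no auxiliary valuation class and no earlier PoA result.

For Simultaneous Item First Price Auction (SIA), we obtain the bound $4d+2$. This removes the logarithm and answers a question of those authors. For Single-bid Auction, we obtain $2d+2H_m$, provided that an agent who bids above an item's price finds the item unsold. The earlier derivation implicitly needs the same property, and we show that it cannot be dropped: without it, the PoA is at least $\sqrt m/10$ already at width $0$. Thus the SIA half of the theorem holds in a stronger form, while the Single-bid half is false as stated and holds in a stronger asymptotic form once this hypothesis is added.

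## 1 Introduction

Let $X=[m]$ be a set of items. A *valuation* is a monotone function $f:2^X\to\mathbb R$ with $f(\emptyset)=0$. We write $f(S\mid T)=f(S\cup T)-f(T)$ and $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$.

Auctions that price items separately can be very inefficient when items complement each other. Chen, Teng and Zhang [2] introduced a measure of complementarity and bounded the inefficiency in terms of it. In this paper, we show that such bounds follow from two deviating bids per auction.

### 1.1 Measuring Complementarity: Superadditive Sets and Their Width

**Definition 1 (Superadditive Width [2]).** A nonempty set $T$ is *superadditive* for $f$ if some $R\subseteq X\setminus T$ satisfies $f(R\mid T)>f(R\mid T')$ for every $T'\subsetneq T$. The class $\mathrm{SAW}\text{-}d$ consists of the valuations with no superadditive set of more than $d$ items. The class $\max(\mathrm{SAW}\text{-}d)$ consists of the pointwise maxima of finitely many such valuations.

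Level $0$ is the class of subadditive valuations. Our upper bounds are stated for $d\ge1$, and so cover level $0$ as well.

We study the following two auctions. Utility is value minus payment, and ties are broken by an arbitrary fixed rule.

- **SIA.** Each agent bids on each item. Each item goes to a highest bidder, who pays that bid.
- **Single-bid Auction** [4, 8]. Each agent submits one number. Agents are served from the highest bid to the lowest. Each buys a utility-maximizing set of unsold items, at a per-item price equal to her own bid.

All upper bounds on the PoA refer to coarse correlated equilibria.

### 1.2 Our Results and Related Work

Our subject is Theorem 4 of [2], which asserts that both auctions have PoA $O(d\log m)$ on $\max(\mathrm{SAW}\text{-}d)$. Its explicit forms, Theorems 14 and 15 there, appear in Table 1.

The proof in [2] partitions a bundle greedily into blocks. It then removes unions of blocks iteratively, until it reaches a *constraint homogeneous* approximation of the valuation. Finally, an extension lemma from [4] transfers PoA bounds from [6, 8] through this approximation. We need none of these steps.

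#### 1.2.1 Efficiency: Simultaneous Auctions

**Theorem 1.** *For valuations in $\max(\mathrm{SAW}\text{-}d)$, SIA has PoA at most $4d+2$.*

Since $4d+2\le 8d$, this implies the SIA bound of [2] for all $m$ and $d$. It also settles, for SIA, the question in [2, Section 5.2] of whether $O(d)$ is attainable. Linear growth in $d$ is necessary [2, Theorem 17].

#### 1.2.2 Availability: Single-bid Auction

For a bid profile $b$, let $p_j(b)$ be the amount paid for item $j$, or $0$ if $j$ is unsold.

**Definition 2 (Availability).** An instance of Single-bid Auction has the *availability property* if the following holds for every profile $b$, agent $i$ and bid $t$. When $i$ replaces her bid by $t$, every item with $p_j(b)<t$ is still unsold at her turn.

**Theorem 2.** *For valuations in $\max(\mathrm{SAW}\text{-}d)$, every instance of Single-bid Auction with the availability property has PoA at most*
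$$\min\{\,2d+2H_m,\ \ 4d\,H_{\lceil m/2d\rceil}\,\}.$$

Availability is not listed as a hypothesis in [2], but the derivation there needs it (see Section 4.1). Without it, the claimed bound fails.

**Theorem 3.** *For every integer $s\ge1$, there is an instance with $m=(s+1)^2$ items and valuations in $\max(\mathrm{SAW}\text{-}0)$ on which Single-bid Auction has PoA at least $\sqrt m/10$. This holds for mixed Nash equilibria, under every tie-breaking rule.*

| Auction | Stated in [2] | This paper |
|---|---|---|
| SIA | $\le 8d\,H_{m/2d}$ | $\le 4d+2$ |
| Single-bid, with availability | $\le\frac{2d}{1-e^{-2d}}H_{m/2d}$ | $\le 2d+2H_m$ |
| Single-bid, in general | the same bound | $\ge\sqrt m/10$ |

*Table 1: PoA on $\max(\mathrm{SAW}\text{-}d)$. We round fractional indices of $H$ up.*

The Single-bid constant printed in [2] omits a factor of $2$ that is lost in the approximation step [2, Lemma 4.3]. Theorem 2 is below the bound with that factor restored, for all $m$ and $d$. For small parameters it can exceed the printed constant, which we do not claim.

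#### 1.2.3 Other Related Work

**Bidding against random prices.** The idea of bidding an independent copy of the equilibrium prices is due to Feldman, Fu, Gravin and Lucier [7], who used it for subadditive valuations. Price-dependent bids on small bundles appear in Feige et al. [6]. We combine the two ideas through Corollary 2.1. Charging deviations to utility plus revenue is standard [9].

**Uniform prices.** For a subadditive buyer, every subset of a set demanded at a uniform price is worth at least its price. Balcan, Blum and Mansour [1] used this fact; see also Dobzinski [5]. Lemma 2.2 adapts it to positive width. Deviating to half of a uniform per-item value is a familiar device from [3, 9].

## 2 Structure of the SAW Hierarchy

Superadditive width enters our proofs only through the next lemma. It is a consequence of the characterization in [2, Theorem 2], and we prove it directly.

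**Lemma 2.1 (Splitting).** *Let $f\in\mathrm{SAW}\text{-}d$, and let $B$ and $R$ be disjoint. There is a set $T\subseteq B$ with $|T|\le d$ such that*
$$f(B\cup R)\le f(B)+f(R\cup T).$$

*Proof.* Among the sets $T\subseteq B$ that maximize $f(R\mid T)$, take a smallest one. It is empty or superadditive, so $|T|\le d$. Moreover, $f(R\mid B)\le f(R\mid T)\le f(R\cup T)$. ∎

For SIA, we use the fact that $f$ is subadditive up to the value of one small bundle.

**Corollary 2.1.** *Let $f\in\mathrm{SAW}\text{-}d$ and $S\subseteq X$, and let $M=\max\{f(U):U\subseteq S,\ |U|\le2d\}$. Then, for every $B\subseteq S$,*
$$f(S)\le f(B)+f(S\setminus B)+M.$$

*Proof.* Put $R=S\setminus B$. Two applications of Lemma 2.1 give $T\subseteq B$ and $T'\subseteq R$, each of size at most $d$, with
$$f(S)\le f(B)+f(R\cup T)\le f(B)+f(R)+f(T\cup T').\qquad ∎$$

For Single-bid Auction, we use a bundle whose subsets all keep a proportional value, up to a loss of $d$ items.

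**Lemma 2.2 (Core Bundle).** *Let $f\in\mathrm{SAW}\text{-}d$ and $\emptyset\ne S\subseteq X$. Given weights $c_1\ge c_2\ge\dots>0$, put $h(a)=c_1+\dots+c_a$ and $\lambda=f(S)/h(m)$. There is a set $A\subseteq S$, of some size $a\ge1$, such that*
$$f(A)\ge\lambda h(a)\qquad\text{and}\qquad f(B)\ge\lambda c_a(|B|-d)\quad\text{for all }B\subseteq A.$$

*Proof.* Let $A\subseteq S$ maximize $f(A)-\lambda h(|A|)$. The empty set scores $0$ and $S$ scores at least $0$. So we may take $A$ nonempty, and the first inequality holds.

Given $B\subseteq A$, apply Lemma 2.1 with $R=A\setminus B$, and put $C=R\cup T\subseteq A$. Then $a-|C|\ge|B|-d$, and the choice of $A$ gives
$$f(B)\ge f(A)-f(C)\ge\lambda\big(h(a)-h(|C|)\big)\ge\lambda c_a(a-|C|)\ge\lambda c_a(|B|-d).\qquad ∎$$

## 3 Efficiency of Simple Auctions

### 3.1 Background: Reduction to One Agent

A *coarse correlated equilibrium* is a distribution over bid profiles $b$ in which no agent gains in expectation by switching to a bid chosen independently of $b$. The PoA is the worst ratio of the optimal welfare to the expected welfare of such an equilibrium.

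Fix valuations $f_1,\dots,f_n$, an equilibrium, and an optimal allocation $(S_1,\dots,S_n)$. In either auction, write $p_j=p_j(b)$ and $p(A)=\sum_{j\in A}p_j$. Let $u_i$ be the expected utility of agent $i$, and let $P_i=\mathbb E\,p(S_i)$. A zero bid costs nothing, so $u_i\ge0$.

Welfare equals total utility plus revenue, and the sets $S_i$ are disjoint. Hence the expected welfare is at least $\sum_i(u_i+P_i)$. To bound the PoA by $\alpha$, it suffices to show that every agent satisfies
$$f_i(S_i)\le\alpha\,(u_i+P_i).\tag{1}$$

Fix an agent $i$ with $f_i(S_i)>0$, and write $S,u,P$ for $S_i,u_i,P_i$. Among the functions whose maximum is $f_i$, choose $f\in\mathrm{SAW}\text{-}d$ with $f(S)=f_i(S)$. Since $f\le f_i$, we may use $f$ to bound her utility from below.

### 3.2 Efficiency of SIA

*Proof of Theorem 1.* Let $U\subseteq S$ be a nonempty set attaining $M$ in Corollary 2.1. Let $p'$ be an independent copy of the price vector $p$. We consider two deviations, with zero bids on all items not mentioned, and let $\varepsilon\to0$ in each.

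**Bidding on $S$.** The agent bids $p'_j+\varepsilon$ on each $j\in S$. She wins at least $B=\{j\in S:p_j\le p'_j\}$, and her expected payment is at most $P+m\varepsilon$. Exchanging $p$ and $p'$ turns $B$ into a superset of $S\setminus B$, so $\mathbb E f(B)\ge\mathbb E f(S\setminus B)$. Corollary 2.1 now gives
$$u\ge\tfrac12\big(f(S)-M\big)-P.\tag{2}$$

**Bidding on $U$.** The agent bids $\max_{j\in U}p'_j+\varepsilon$ on each item of $U$. By symmetry, she wins all of $U$ with probability at least $\frac12$. Her expected payment is at most $2d(P+\varepsilon)$. Hence
$$u\ge\tfrac12M-2dP.\tag{3}$$

Adding (2) and (3) cancels $M$ and yields $f(S)\le4u+(4d+2)P$. This proves (1) with $\alpha=4d+2$. ∎

### 3.3 Efficiency of Single-bid Auction with Availability

*Proof of Theorem 2.* Apply Lemma 2.2 with the nonincreasing weights
$$c_1=2,\qquad c_a=1\quad(2\le a\le2d+1),\qquad c_a=\frac2{a-2d}\quad(a\ge2d+2).$$
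Thus $h(a)=a+1$ for $1\le a\le2d+1$, and $h(a)=2d+2H_{a-2d}$ for larger $a$. Let $A$ be the resulting set and let $a=|A|$. We give one bid that earns at least $\lambda-p(A)$ against every profile.

**Case 1** ($a\le2d+1$). The agent bids $\lambda$. If all of $A$ is unsold at her turn, she earns at least $f(A)-\lambda a\ge\lambda$. Otherwise, availability gives $p(A)\ge\lambda$, and she can earn $0$ by buying nothing.

**Case 2** ($a\ge2d+2$). The agent bids $t=\lambda/(a-2d)$, so that $\lambda c_a=2t$. Let $B$ be the part of $A$ that is unsold at her turn. Availability gives $t|A\setminus B|\le p(A)$. She therefore earns at least
$$f(B)-t|B|\ \ge\ t(|B|-2d)\ =\ \lambda-t|A\setminus B|\ \ge\ \lambda-p(A).$$

In both cases $u\ge\lambda-P$, which is (1) with $\alpha=h(m)$.

It remains to estimate $h(m)$. The formula for $h$ gives $h(m)\le2d+2H_m$. For the other bound, we check that $c_a\le2/k$, where $k=\lceil a/2d\rceil$. This is immediate for $k\le2$. For $k\ge3$, it follows from $a-2d\ge2d(k-2)+1\ge k$. Summing over $a\le m$ gives $h(m)\le4dH_{\lceil m/2d\rceil}$. ∎

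### 3.4 Inefficiency of Single-bid Auction without Availability

An agent who lowers her bid releases the items she used to buy. One released item can lead another agent to buy many items that were previously unsold. The following instance is built on this effect.

*Proof of Theorem 3.* The items are a special item $o$ and, for each $\ell\in[s]$, a *key* $x_\ell$, an *anchor* $y_\ell$, and a *pile* $Z_\ell$ of $s$ items. Thus $m=(s+1)^2$. Put $V=s+3$. The agents and their strategies are as follows.

- **Agent $\ell\in[s]$** is additive, with value $3$ for $x_\ell$, $6$ for $y_\ell$, and $1$ for each item of $Z_\ell$. She bids $2$.
- **The blocker** bids $1$ and has valuation
$$g(T)=\max\Big\{V\cdot\mathbb I[o\in T],\ \max_{\ell\in[s]}\big(V\cdot\mathbb I[x_\ell\in T]+(1+\tfrac1s)|T\cap Z_\ell|\big)\Big\}.$$
- **The first guard** is additive, with value $2$ for each anchor. She bids uniformly in $(0,2)$.
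- **The second guard** is additive, with value $1$ for $o$. She independently bids uniformly in $(0,1)$.

All unlisted item values are $0$. Every valuation is a maximum of additive functions, and so lies in $\max(\mathrm{SAW}\text{-}0)$.

Under these strategies, agent $\ell$ buys $\{x_\ell,y_\ell\}$ and earns $5$. The blocker buys $\{o\}$ and earns $V-1$. The guards buy nothing, and the piles remain unsold. We check that no agent gains by switching to a bid $t$.

**The guards.** A guard can reach an item she values only by bidding at least its value.

**The blocker.** If $t\ge2$, pile items give her no surplus, so she earns at most $V-2$. If $t<2$, the keys are gone at her turn, and a pile alone is worth $V-2$. Hence she earns less than $V-1$ when $1<t<2$. When $t\le1$, the second guard leaves $o$ unsold with probability $t$. The blocker then earns at most
$$t(V-t)+(1-t)(V-2)=V-1-(1-t)^2\le V-1.$$

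**Agent $\ell$.** A bid $t\ge2$ earns at most $5$, so let $t<2$. We first show that her pile gives her no surplus. For $t\ge1$, this is because the price is too high. For $t<1$, the blocker is served before her and finds $x_\ell$ unsold, while all other keys are gone. The blocker's unique best purchase is then $\{x_\ell\}\cup Z_\ell$, which earns $V$, so the pile is taken.

Next, the first guard leaves $y_\ell$ unsold with probability $t/2$. Agent $\ell$ therefore earns at most
$$(3-t)+\tfrac t2(6-t)=5-\tfrac12(2-t)^2\le5.$$

The strategies thus form a mixed Nash equilibrium, however ties are broken. Its welfare is $9s+V=10s+3$. Giving each pile to its agent $\ell$ adds $s^2$. The PoA is therefore at least
$$\frac{s^2+10s+3}{10s+3}\ \ge\ \frac{s+1}{10}\ =\ \frac{\sqrt m}{10}.\qquad ∎$$

## 4 Remarks

### 4.1 Further Comparison with Earlier Proofs

**Where availability is needed.** The Single-bid bound in [2] relies on [8, Lemma 3.4]. The proof of that lemma uses the step that an agent with a constraint homogeneous valuation can obtain a group of items by bidding above their prices. The extension lemma is then used to pass to other valuations.

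In this auction, however, the prices $p_j(b)$ depend on what the agents buy, and hence on their true valuations. The step is needed at those prices, and this is what Definition 2 supplies. It holds for additive agents who resolve indifference item by item in a fixed way. It fails in Section 3.4, where the items of $Z_\ell$ have price $0$ but are gone when agent $\ell$ bids $\frac12$.

The valuations in that example are subadditive. So, under the auction rules as stated in [8, Section 2], the $O(\log m)$ bound of [4] also needs an additional hypothesis.

**The approximation lemma.** Our theorems do not use approximation by constraint homogeneous functions. Still, Lemma 2.2 recovers [2, Lemma 4.3], up to an additive constant in the loss factor, with no greedy partition or iteration.

**Proposition 4.1.** *Let $f\in\mathrm{SAW}\text{-}d$ and $\emptyset\neq S\subseteq X$. There are a number $\lambda\ge f(S)/(3+2H_{\lfloor m/2d\rfloor})$ and disjoint sets $Q_1,\dots,Q_k\subseteq S$, with $k\geq1$ and a common size at most $2d$, such that the union of any $j$ of them has value at least $j\lambda/k$.*

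*Proof.* Apply Lemma 2.2 with $c_1=1$ and $c_a=1/(d\max\{1,\lfloor a/2d\rfloor\})$ for $a\ge2$. Then $h(m)\le3+2H_{\lfloor m/2d\rfloor}$. If $a<2d$, take the single set $A$, which has value at least $\lambda$. Otherwise, take any $k=\lfloor a/2d\rfloor$ disjoint subsets of $A$ of size $2d$. A union of $j\ge1$ of them has value at least $\frac{\lambda}{dk}(2dj-d)\ge j\lambda/k$. ∎

The function that assigns $\lambda/k$ to each fully contained $Q_j$ is constraint homogeneous. It lies below $f$ and equals $\lambda$ at $S$, so it is the required approximation.

### 4.2 Final Remarks and Open Problems

We leave three questions.

- What is the best coefficient of $d$ for SIA? It lies between $1$ and $4$.
- Without availability, is $\sqrt m$ the right order for Single-bid Auction with subadditive valuations?
- Which valuation classes with complements, or which small changes to the auction, guarantee availability?

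## References

Theorem and section numbers for [2] and [8] refer to the arXiv versions.

[1] M.-F. Balcan, A. Blum, and Y. Mansour. Item pricing for revenue maximization. EC 2008.

[2] W. Chen, S.-H. Teng, and H. Zhang. Capturing complementarity in set functions by going beyond submodularity/subadditivity. ITCS 2019. arXiv:1805.04436.

[3] N. R. Devanur, J. Morgenstern, and V. Syrgkanis. Draft auctions. arXiv:1311.2820.

[4] N. R. Devanur, J. Morgenstern, V. Syrgkanis, and S. M. Weinberg. Simple auctions with simple strategies. EC 2015.

[5] S. Dobzinski. Two randomized mechanisms for combinatorial auctions. APPROX 2007.

[6] U. Feige, M. Feldman, N. Immorlica, R. Izsak, B. Lucier, and V. Syrgkanis. A unifying hierarchy of valuations with complements and substitutes. AAAI 2015. arXiv:1408.1211.

[7] M. Feldman, H. Fu, N. Gravin, and B. Lucier. Simultaneous auctions are (almost) efficient. STOC 2013. arXiv:1209.4703.

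[8] M. Feldman, O. Friedler, J. Morgenstern, and G. Reiner. Simple mechanisms for agents with complements. EC 2016. arXiv:1603.07939.

[9] V. Syrgkanis and É. Tardos. Composable and efficient mechanisms. STOC 2013. arXiv:1211.1325.
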